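\documentclass[a4paper,oneside,11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\renewcommand\epsilon\varepsilon
\renewcommand\phi\varphi
\newcommand\ZZ{\mathbb{Z}}
\newcommand\AAA{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\VV{\mathcal{V}}
\newcommand\TT{\mathcal{T}}
\newcommand\OO{\mathcal{O}}
\newcommand\pp{\mathfrak{p}}
\newcommand\eeta{\boldsymbol{\eta}}
\newcommand\kMW{\mathbf{K}^{\mathrm{MW}}}
\newcommand\kM{\mathbf{K}^{\mathrm{M}}}
\newcommand\sg{\langle -1\rangle}
\newcommand\mult[1]{[\![#1]\!]}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\res{res}
\DeclareMathOperator\cores{cores}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\Hom{Hom}

\theoremstyle{plain}
\newtheorem{IntroThm}{Theorem}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
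\theoremstyle{remark}
\newtheorem{Exe}[The]{Example}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Par}[The]{}

\title{Homotopy Invariance for Milnor-Witt Cycle Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Feld's theorem \cite{Fel20} that Chow-Witt groups with
coefficients in a Milnor-Witt cycle module are homotopy invariant. The main
step is to apply $d\circ d=0$ to one explicit cochain on $X\times\AAA^3$. No
spectral sequence, pushforward or reciprocity law is used, and the case of the
affine line over a field becomes a corollary instead of an input. We also give
a short unconditional proof of the adjunction between Milnor-Witt cycle modules
and Rost cycle modules.
\end{abstract}

\noindent{\small\textbf{\textit{MSC---}} 14C17, 14C35, 11E81}

\tableofcontents

\section{Introduction}

\subsection*{Historical approach}

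Rost's cycle modules \cite{Ros96} are coefficient systems for Chow groups. Their
quadratic counterparts, the Milnor-Witt cycle modules, were defined by Feld
\cite{Fel20}, after work of Schmid \cite{Sch98}, Fasel \cite{Fas08} and Morel
\cite{Mor12}. Such a module $M$ attaches cohomology groups $A^q(X,M,\VV_X)$ to a
scheme $X$ with a virtual vector bundle $\VV_X$. Gysin morphisms and
intersection products on these groups rest on the following result.

\begin{IntroThm}[{Feld \cite[Theorem 9.4]{Fel20}}]\label{Main}
Let $M$ be a Milnor-Witt cycle module over a perfect field $k$, and let $X$ be a
noetherian scheme essentially of finite type over $k$. For all vector bundles
$\pi:V\to X$, all virtual bundles $\VV_X$ and all $q\in\ZZ$, the pullback
$$\pi^*:A^q(X,M,\VV_X)\to A^q(V,M,-\TT_{V/X}+\VV_V)$$
is bijective.
\end{IntroThm}

The usual proof has three stages. First, a weak reciprocity law on $\PP^1$ is
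deduced from the axioms. Second, the theorem is proved for the affine line over
a field. This is property (H); it requires weak reciprocity and a section of the
total residue map built from transfers (\cite[\S2]{Ros96},
\cite[Proposition 4.9]{Fel20}). Third, one passes from fields to schemes with a
filtration or a spectral sequence (\cite[\S8]{Ros96}, \cite[\S9]{Fel20}; see also
\cite[\S52]{EKM08} for Milnor K-theory). Rost also writes down a chain homotopy
\cite[\S9]{Ros96}, which replaces the last stage but uses pushforwards and
reciprocity. For Rost-Schmid complexes of sheaves, see \cite[Chapter 5]{Mor12}
and \cite[\S6]{Bac24}; for more general bases, see \cite{DFJ22} and
\cite[\S2.1]{DFJ25}.

\subsection*{Current work}

We replace the three stages by one computation, valid over any $X$. Informally,
write $c(t)$ for a cocycle on $X\times\AAA^1$, introduce two more variables, and
consider
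$$c\Big(t+\frac yx\Big)=c\Big(\frac sx\Big),\qquad s=y+tx.$$
If we specialize first to $y=0$, the left side gives back $c(t)$. If we
specialize first to $x=0$, where $s$ and $y$ agree, the right side gives
something independent of $t$. The two iterated specializations at $x=y=0$ are
cohomologous because $d\circ d=0$. So the class of $c$ comes from $X$.

Making this precise takes only the elementary properties of smooth pullbacks and
of multiplication by units, which we prove from the axioms. Transfers occur only
inside the differential. In particular, the proof of Theorem \ref{Main} does not
use their compatibility with residues (rule R3b), nor any ramified extension of
valuations.

The tools are Rost's. Specialization along a parameter is
\cite[Lemma 4.5]{Ros96}, and the interchange of two boundary maps is
\cite[Lemma 11.6]{Ros96}, where it serves to prove functoriality of Gysin maps.
The closest argument we know is in \cite[\S2]{Ros96}: over a field, a quotient of
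two plane coordinates is used there to prove weak reciprocity, and a translation
is then used to prove (H). Our contribution is the double factorization of
$t+y/x$ above, which gives the result directly in all degrees and over any base.

Specialization also gives a quick proof of the comparison with Rost's theory.

\begin{IntroThm}[{Feld \cite[Theorem 12.5]{Fel20}}]\label{Adj}
Let $\Gamma_*$ be the functor which regards a Rost cycle module as a Milnor-Witt
cycle module with $\eeta=0$. Then $\Gamma_*$ is fully faithful, and it has the
left adjoint $\Gamma^*:M\mapsto M/\eeta M$.
\end{IntroThm}

The proof in \cite{Fel20} is conditional on a base change formula with
multiplicities (Claim 3.10 there). Another approach goes through the heart of
the motivic stable homotopy category \cite{Deg13,Fel21}. Base change formulas of
this kind are classically proved by the method of Bass and Tate \cite{BT73}: one
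writes the extension along which one \emph{transfers} as a residue field of
$E(t)$, and applies reciprocity. For quadratic versions, see
\cite[Theorem 2.2.14]{Fel20b} and \cite[\S5.3]{Deg23}. We write instead the
extension along which one \emph{restricts} as such a residue field. The formula
needed for Theorem \ref{Adj} then follows from the premodule rules alone.

\subsection*{Outline of the paper}

In Section \ref{Modules}, we state the axioms that we use. In Section
\ref{Basic}, we recall the cycle complex and check its standard compatibilities,
so that only definitions are taken from \cite{Fel20}. Theorem \ref{Main} is
proved in Section \ref{Homotopy}, and Theorem \ref{Adj} in Section
\ref{Adjunction}. The other constructions of \cite{Fel20} (pushforwards, Gysin
morphisms, products) are neither used nor reproved.

\section*{Notation}

The field $k$ is perfect, of any characteristic. Fields, including residue
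fields of schemes, are finitely generated over $k$. Schemes are noetherian and
essentially of finite type over $k$; they need not be smooth or
equidimensional. Valuations are discrete and trivial on $k$, and passing to the
residue field lowers the transcendence degree by one. For a field $E$, put
$\omega_E=\det\Omega_{E/k}$. For a point $y$ of a scheme $Y$, put
$r(y)=\operatorname{tr.deg}_k\kappa(y)$, and write $y\in Y^{(q)}$ if
$\dim\OO_{Y,y}=q$.

The ring $\kMW_*(E)$ has generators $[a]$, for $a\in E^\times$, and $\eeta$. Put
$\langle a\rangle=1+\eeta[a]$ and $\epsilon=-\sg$. By \cite[\S3.1]{Mor12}, the
elements $\eeta$ and $\langle a\rangle$ are central, and
$$\langle ab\rangle=\langle a\rangle\langle b\rangle,\qquad
[ab]=[a]+\langle a\rangle[b],\qquad \epsilon\eeta=\eeta,\qquad
\kMW_*(E)/\eeta=\kM_*(E).$$

\section{Milnor-Witt Cycle Modules}\label{Modules}

Let $M$ be a Milnor-Witt cycle module \cite[Definitions 3.1 and 4.2]{Fel20}.

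\begin{Par}{\sc Twists.}
For a field $E$ and a one-dimensional $E$-vector space $L$, put
$$M(E)=\bigoplus_{n\in\ZZ}M(E,n\cdot\AAA^1_E),\qquad
M(E,L)=M(E)\otimes_{\ZZ[E^\times]}\ZZ[L\setminus\{0\}],$$
where $\rho\otimes al=\langle a\rangle\rho\otimes l$. Over a local ring, rank and
determinant give an equivalence between virtual bundles and graded lines
\cite[\S4]{Del87}. Rule R4a says that an automorphism of determinant $a$ acts on
$M$ by $\langle a\rangle$. So the value of $M$ on a virtual vector space $\VV_E$
is the part of degree $\rk\VV_E$ of the graded group $M(E,\det\VV_E)$ just
defined. From now on we only twist by lines.
\end{Par}

\begin{Par}{\sc Data.}
Each $M(E)$ is a graded $\kMW_*(E)$-module. There are restrictions
$\res_{E'/E}:M(E)\to M(E')$ and, for $F/E$ finite, corestrictions (or transfers)
$$\cores_{F/E}:M(F,\omega_F\otimes L)\to M(E,\omega_E\otimes L).$$
If $E'/E$ is separable and $\theta$ generates $\det\Omega_{E'/E}$, we put
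$$\res^\theta_{E'/E}:M(E,\omega_E\otimes L)\to M(E',\omega_{E'}\otimes L),\qquad
\rho\otimes\omega\otimes l\mapsto
\res_{E'/E}(\rho)\otimes(\omega\wedge\theta)\otimes l.$$
For a valuation $v$ on $E$ and an invertible $\OO_v$-module $L$, there is a
residue map
$$\partial_v:M(E,\omega_E\otimes L)\to M(\kappa(v),\omega_{\kappa(v)}\otimes L),
\qquad \rho\otimes(d\varpi\wedge\omega)\otimes l\mapsto
\partial_v^\varpi(\rho)\otimes\bar\omega\otimes\bar l.$$
Here $\varpi$ is a uniformizer, $d\varpi\wedge\omega$ generates
$\det\Omega_{\OO_v/k}$, $l$ generates $L$, and
$\partial^\varpi_v:M(E)\to M(\kappa(v))$ is the residue with
$\mathfrak m_v/\mathfrak m_v^2$ trivialized by $\varpi$.
\end{Par}

\begin{Par}{\sc Rules.}
Our computations use the following premodule rules.
\begin{description}
\item[R1a] Restriction is functorial. (Also $\cores_{E/E}$ is the identity.)
\item[R1c] For $F/E$ finite and $E'/E$ separable,
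$$\res^\theta_{E'/E}\circ\cores_{F/E}=
\sum_{\pp\in\Spec(F\otimes_EE')}
\cores_{\kappa(\pp)/E'}\circ\res^\theta_{\kappa(\pp)/F}.$$
\item[R2a, R2b] The maps $\res_{E'/E}$ and $\cores_{F/E}$ are
$\kMW_*(E)$-linear.
\item[R3a] (Unramified case.) If $w$ extends $v$ and $\varpi$ is a uniformizer
for both, then $\partial^\varpi_w\circ\res=\res\circ\,\partial_v^\varpi$.
\item[R3b] (Used only in Section \ref{Adjunction}.) For $F/E$ finite,
$\partial_v\circ\cores_{F/E}=
\sum_{w|v}\cores_{\kappa(w)/\kappa(v)}\circ\,\partial_w$.
\item[R3c, R3d] If $w$ is a valuation on $E'$ which is trivial on $E$,
then\footnote{In \cite{Fel20}, rule R3d has $[-\varpi]$ in place of $[\varpi]$,
together with a switch isomorphism acting by $\sg$. The two forms are equivalent
by R3c, R3e and $[-\varpi]=[-1]+\sg[\varpi]$.}
$$\partial_w^\varpi\circ\res_{E'/E}=0,\qquad
\partial_w^\varpi\circ[\varpi]\circ\res_{E'/E}=\res_{\kappa(w)/E}.$$
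\item[R3e] We have $\partial_v\circ\eeta=\eeta\circ\partial_v$, and
$\partial_v\circ[u]=\epsilon[\bar u]\circ\partial_v$ for $u\in\OO_v^\times$.
\end{description}
In particular, all the data commute with $\sg$.
\end{Par}

\begin{Par}{\sc The two global axioms.}
Let $Y$ be a scheme with a line bundle $L$. For $y\in Y$, put
$M(y)=M(\kappa(y),\omega_{\kappa(y)}\otimes L)$. If $z$ has codimension one in
$\overline{\{y\}}$, put
$$\partial^y_z=\sum_v\cores_{\kappa(v)/\kappa(z)}\circ\,\partial_v:
M(y)\to M(z),$$
where $v$ ranges over the points above $z$ in the normalization of
$\overline{\{y\}}$. For all other $z$, put $\partial^y_z=0$. The remaining two
axioms give the following.
\begin{description}
\item[(FD)] For each $\rho\in M(y)$, only finitely many $\partial^y_z(\rho)$ are
nonzero.
\item[(C)] If $z$ has codimension two in $\overline{\{y\}}$, then
$\sum_w\partial^w_z\circ\partial^y_w=0$.
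\end{description}
\end{Par}

\section{The Basic Maps and their Compatibilities}\label{Basic}

This section is standard (compare \cite[\S\S3--4]{Ros96} and
\cite[\S\S5--6]{Fel20}). Most of it is needed just to state Theorem \ref{Main}.

\begin{Par}{\sc Cycle complexes.}\label{Complexes}
Put $C^q(Y,L)=\bigoplus_{y\in Y^{(q)}}M(y)$. By (FD), the maps $\partial^y_z$
define a map $d:C^q(Y,L)\to C^{q+1}(Y,L)$. Suppose that $z\in Y^{(q+2)}$ lies in
the closure of $y\in Y^{(q)}$. Every point strictly between $y$ and $z$ belongs
to $Y^{(q+1)}$, and if there is such a point then (C) applies. Hence
$d\circ d=0$. We write $A^q(Y,L)$ for the cohomology.

Give weight $m-r(y)$ to an element of degree $m$ in $M(y)$. The differential
preserves the weight. On each connected component of $Y$, the group
$A^q(Y,M,\VV_Y)$ is the part of weight $\rk\VV_Y$ of $A^q(Y,\det\VV_Y)$.
\end{Par}

\begin{Par}{\sc Supports.}
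A cochain is \emph{supported} on a subset if its components at all other points
vanish. The differential commutes with restriction to an open subset, and
preserves the property of being supported on a given closed subset. Cochains on
$Y\times\AAA^n$ supported on $Y\times\{0\}$ are the same as cochains on $Y$, with
the same differential and with the degree shifted by $n$. We use this
identification without further mention.
\end{Par}

\begin{Par}{\sc Pullback.}\label{Pullback}
Let $f:Y'\to Y$ be smooth of relative dimension $n$, and put
$\omega_f=\det\Omega_{Y'/Y}$. The pullback
$$f^*:C^q(Y,L)\to C^q(Y',\omega_f^{-1}\otimes L)$$
has components $\res^\theta_{\kappa(y')/\kappa(y)}\otimes\,\theta^{-1}$, where
$y'$ is a generic point of the fiber over $y$ and $\theta$ is any generator of
$\omega_f$ at $y'$. It lowers the weight by $n$.

If a global generator $\theta$ of $\omega_f$ is given, we say that $f$ is
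\emph{oriented by} $\theta$. We then drop the factor $\theta^{-1}$, so that $f^*$
takes values in $C^q(Y',L)$. A projection which forgets a coordinate $t$ is
oriented by $dt$. By R1a, we have $f'^*f^*=(ff')^*$. If $f$ and $f'$ are oriented
by $\theta$ and $\theta'$, this holds with $ff'$ oriented by
$\theta\wedge\theta'$.
\end{Par}

\begin{Rem}
Ordering the factors of the determinants differently would multiply the
components of $d$ and $f^*$ by powers of $\sg$ depending only on $n$ and $r(y)$.
Both maps are homogeneous for the grading by $r(y)$. So this would not affect
the cocycles, the coboundaries, or the bijectivity of $f^*$ on cohomology.
\end{Rem}

\begin{Par}{\sc Multiplication with functions.}
For any regular function $u$ on $Y$, let $\mult u$ be the endomorphism of
$C^q(Y,L)$ which acts on $M(y)$ by
$$\sg^{r(y)-1}[u(y)]\quad\text{if }u(y)\neq0,\qquad\qquad
0\quad\text{if }u(y)=0.$$
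For $f$ smooth of relative dimension $n$, rule R2a gives
\begin{equation}\label{UnitsPullback}
\mult{u\circ f}\,f^*=\sg^n f^*\mult u.
\end{equation}
\end{Par}

\begin{Pro}\label{Compat}
Let $Y$ be a scheme with a line bundle $L$.
\begin{enumerate}
\item If $f:Y'\to Y$ is smooth, then $d\circ f^*=f^*\circ d$.
\item If $u$ is a function on $Y$, then $d\circ\mult u=-\mult u\circ d$ on the
open set $\{u\neq0\}$.
\item Let $\pi:Y\times\AAA^1\to Y$ be the projection and $t$ the coordinate. If
$c$ is a cocycle on $Y$, then $d(\mult t\pi^*c)=c$, placed on $Y\times\{0\}$.
\end{enumerate}
\end{Pro}

\begin{proof}
1. We compare the components from $y\in Y^{(q)}$ to $z\in Y'^{(q+1)}$. Put
$Z=\overline{\{y\}}$ and $w=f(z)$, and orient $f$ near $z$ by some $\theta$. If
$w\notin Z$, both components vanish. If $w=y$, then $z$ has codimension one in
the smooth $\kappa(y)$-scheme $f^{-1}(y)$. The component of $f^*d$ is then zero
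by definition, and that of $df^*$ is zero by R3c.

In the remaining case, flatness shows that $w\in Y^{(q+1)}$ and that $z$ is
generic in its fiber. Let $\tilde Z$ be the normalization of $Z$. Since $f$ is
smooth, $\tilde Z\times_YY'$ is the normalization of $f^{-1}(Z)$. Its points
above $z$ are the pairs $(v,\pp)$, with $v\in\tilde Z$ above $w$ and
$\pp\in\Spec(\kappa(v)\otimes_{\kappa(w)}\kappa(z))$. By smoothness again, the
valuation at $(v,\pp)$ has ramification index one over $v$, and
$\kappa(z)/\kappa(w)$ is separable. Rules R3a and R1c give
$$(df^*)^y_z=\sum_{v,\pp}\cores_{\kappa(\pp)/\kappa(z)}
\res^\theta_{\kappa(\pp)/\kappa(v)}\partial_v
=\sum_v\res^\theta_{\kappa(z)/\kappa(w)}\cores_{\kappa(v)/\kappa(w)}\partial_v
=(f^*d)^y_z.$$

2. If $u(z)\neq0$, then
$\partial^y_z\circ[u(y)]=\epsilon[u(z)]\circ\partial^y_z$ by R3e and R2b. Now use
$r(z)=r(y)-1$ and $\epsilon\sg=-1$.

3. By 1 and 2, the left side is supported on $Y\times\{0\}$. Let $c$ have degree
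$q$, and let $\rho\otimes\omega\otimes l$ be its component at $y\in Y^{(q)}$.
Only this component contributes at the point $(y,0)$. Its image under
$\mult t\pi^*$ is
$$\sg^{r(y)}[t]\res(\rho)\otimes(\omega\wedge dt)\otimes l
=[t]\res(\rho)\otimes(dt\wedge\omega)\otimes l,$$
whose residue at $t=0$ is $\rho\otimes\omega\otimes l$ by R3d.
\end{proof}

\section{Homotopy Invariance}\label{Homotopy}

\begin{Pro}\label{Line}
Let $X$ be a scheme with a line bundle $L$, and let $\pi:X\times\AAA^1\to X$ be
the projection. Then $\pi^*:A^q(X,L)\to A^q(X\times\AAA^1,L)$ is bijective for
every $q$.
\end{Pro}

\begin{proof}
All schemes and maps below are over $X$, and all cochains are twisted by the
pullback of $L$.

\medskip\noindent{\sc Injectivity.}
Let $c$ be a cocycle on $X$ with $\pi^*c=d\gamma$. By Proposition
\ref{Compat}.2,
$$d(\mult t\gamma)=-\mult t\pi^*c+h$$
for some $h$ supported on $X\times\{0\}$. Applying $d$ and using Proposition
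\ref{Compat}.3, we get $c=dh$.

\medskip\noindent{\sc Surjectivity.}
Let $c$ be a cocycle on $X\times\AAA^1$. Let $W=X\times\AAA^3$, with coordinates
$(t,x,y)$, and let $P=\{y=0\}\subset W$. We identify $X\times\AAA^1$ with the
line $O=\{x=y=0\}$. Let $Q=X\times\AAA^2$, with coordinates $(x,s)$. A
superscript $\circ$ denotes the open subset $\{x\neq0\}$. The map $\phi=t+y/x$
has two factorizations into smooth maps:
$$\vcenter{\xymatrix{
W^\circ\ar[r]^f\ar[d]_g & P^\circ\ar[d]^a\\
Q^\circ\ar[r]_-b & X\times\AAA^1}}
\qquad
\begin{aligned}
f(t,x,y)&=(t+y/x,\;x), & a(t,x)&=t,\\
g(t,x,y)&=(x,\;y+tx), & b(x,s)&=s/x.
\end{aligned}$$
The same formulas define smooth maps $a:P\to X\times\AAA^1$ and $g:W\to Q$.
Orient $a,f,b,g$ by $dx$, $dy$, $-x\,dx$, $dt$, respectively. In the relative
differentials of $\phi$ we have $d(t+y/x)=0$, so that
$dx\wedge dy=-x\,dx\wedge dt$. Thus $f^*a^*c=g^*b^*c$ on $W^\circ$, by
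\ref{Pullback}. Both $f$ and $g$ preserve $x$ and have relative dimension one.
By \eqref{UnitsPullback}, we can therefore put
$$\delta=f^*\big(\mult xa^*c\big)=g^*\big(\mult xb^*c\big).$$
Extend $\delta$ by zero to $W$, and $\mult xb^*c$ by zero to $Q$. The second
formula for $\delta$ then holds on all of $W$. We compute $d(\mult y\delta)$ on
two open sets which cover $W\setminus O$, using one formula on each.

\smallskip
\emph{On $\{x\neq0\}$.} Put $\alpha=\mult xa^*c$, a cochain on $P$. By
Proposition \ref{Compat}.3, we have $d\alpha=c$, placed on $O$. In particular,
$\alpha$ is a cocycle on $P^\circ$. The map $(f,y):W^\circ\to P^\circ\times\AAA^1$
is an isomorphism which is the identity on $\{y=0\}$. So Proposition
\ref{Compat}.3 applies again, and gives
$$d(\mult y\delta)=d(\mult yf^*\alpha)=\alpha\qquad\text{on }\{x\neq0\}.$$

\emph{On $\{y\neq0\}$.} Put $e=d(\mult xb^*c)$ and $\beta=\sg\mult se$. These are
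cochains on $Q$, supported on $\{x=0\}$ by Proposition \ref{Compat}.1 and
\ref{Compat}.2. We have $d\delta=g^*e$. The functions $y$ and $s\circ g=y+tx$
agree on $\{x=0\}$, hence on the support of $g^*e$. Proposition \ref{Compat}.2
and \eqref{UnitsPullback} now give
$$d(\mult y\delta)=-\mult yg^*e=-g^*\beta\qquad\text{on }\{y\neq0\}.$$

Since $\alpha$ is supported on $\{y=0\}$ and $g^*\beta$ on $\{x=0\}$, the two
computations combine to an identity on $W$,
\begin{equation}\label{Key}
d(\mult y\delta)=\alpha-g^*\beta+h,
\end{equation}
where $h$ is supported on $O$. Applying $d$ to \eqref{Key}, we obtain
$$c+dh=g^*(d\beta).$$
The cocycle $d\beta$ is supported on $\{x=0\}$, because $\beta$ is. It is also
supported on $\{s=0\}$, by Proposition \ref{Compat}.2, because $de=0$. So it is a
cocycle $c_0$ on $X=X\times\{(0,0)\}$. The inverse image of this subscheme under
$g$ is $O$, and $g:O\to X$ is the projection $\pi$, oriented by $dt$. Therefore
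$c+dh=\pi^*c_0$ on $X\times\AAA^1$.
\end{proof}

\begin{Exe}
Take $M=\kM_*$ and $X=\Spec k$, and let $c$ be the cycle given by the origin.
Then $\mult y\delta$ is the symbol $\{y,x\}=\{t,x\}$ on the surface $y=-tx$. Its
residues are $\alpha=\{x\}$ along $t=0$ and $h=-\{t\}$ along $O$, while
$\beta=0$. The proof returns the relation $c=\operatorname{div}(t)$.
\end{Exe}

\begin{The}[Homotopy Invariance]\label{HI}
Let $\pi:V\to X$ be a vector bundle, or more generally a morphism which is
Zariski locally on $X$ a projection $U\times\AAA^n\to U$. For every line bundle
$L$ on $X$ and every $q\in\ZZ$, the map
$$\pi^*:A^q(X,L)\to A^q(V,\omega_\pi^{-1}\otimes L)$$
is bijective.
\end{The}

\begin{proof}
If $V=X\times\AAA^n$, apply Proposition \ref{Line} $n$ times. In general, cover
$X$ by open sets $U_1,\dots,U_m$ over which $V$ is trivial, and argue by
induction on $m$. Put $U=U_1\cup\dots\cup U_{m-1}$. The result holds over $U$ by
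induction, and over $U_m$ and $U\cap U_m$ by the trivial case. The sequence of
complexes
$$0\to C^*(X,L)\to C^*(U,L)\oplus C^*(U_m,L)\to C^*(U\cap U_m,L)\to0$$
is exact, as one sees at each point of $X$. The pullback maps it to the
corresponding sequence for $V$, and the five lemma concludes the proof.
\end{proof}

Theorem \ref{Main} follows by taking $L=\det\VV_X$ and the part of weight
$\rk\VV_X$ in the source (see \ref{Complexes} and \ref{Pullback}). Taking for $X$
the spectrum of a field, we recover property (H).

\begin{Cor}
For every field $F$ and every $F$-line $L$, the following sequence is exact:
$$0\to M(F,\omega_F\otimes L)\xrightarrow{\res^{dt}}
M(F(t),\omega_{F(t)}\otimes L)\xrightarrow{\ d\ }
\bigoplus_{z\in(\AAA^1_F)^{(1)}}M(z)\to0.$$
\end{Cor}

\section{Adjunction with Rost Cycle Modules}\label{Adjunction}

\begin{Par}{\sc Modules killed by $\eeta$.}\label{Oriented}
Let $N$ be a Milnor-Witt cycle module on which $\eeta$ acts by zero. Each
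$\langle a\rangle$ acts as the identity, so $N(E,L)=N(E)$ canonically and all
twists disappear. The element $\epsilon$ acts by $-1$, and the quadratic
ramification index $e_\epsilon$ in the general rule R3a acts by $e$. The action
of $\kMW_*$ factors through $\kM_*$. The projection $\kMW_*\to\kM_*$ commutes
with restrictions and residues. It therefore commutes with transfers, which in
both theories are defined from the residues on $E(t)$.

After these substitutions, the data and axioms of
\cite[Definitions 3.1 and 4.2]{Fel20} become those of
\cite[Definitions 1.1 and 2.1]{Ros96}, with one exception. Rost's rule R1c is
formula \eqref{Strong} below, of which our rule R1c is the separable case. In
particular, Rost cycle modules form a full subcategory of the Milnor-Witt cycle
modules killed by $\eeta$; this defines the fully faithful functor $\Gamma_*$.
The next proposition shows that every module killed by $\eeta$ arises in this way.
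\end{Par}

\begin{Pro}\label{StrongR1c}
Let $N$ be a Milnor-Witt cycle premodule killed by $\eeta$. Let $F/E$ be finite,
let $E'/E$ be arbitrary, and let $\ell_\pp$ be the length of the local ring of
$F\otimes_EE'$ at $\pp$. Then
\begin{equation}\label{Strong}
\res_{E'/E}\circ\cores_{F/E}=\sum_{\pp\in\Spec(F\otimes_EE')}
\ell_\pp\cdot\cores_{\kappa(\pp)/E'}\circ\res_{\kappa(\pp)/F}.
\end{equation}
\end{Pro}

\begin{proof}
Consider a tower $E\subset E'\subset E''$, and a prime $\mathfrak q$ of
$F\otimes_EE''$ above $\pp$. Tensoring a composition series of $F\otimes_EE'$
with $E''$ shows that
$$\ell_{\mathfrak q}=\ell_\pp\cdot
\operatorname{length}\big((\kappa(\pp)\otimes_{E'}E'')_{\mathfrak q}\big).$$
So if the formula holds, for all finite extensions, for both $E'/E$ and $E''/E'$,
then it holds for $E''/E$. We may thus assume that $E'/E$ has one generator. If
this generator is transcendental, the formula is R1c.

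Otherwise $E'=E[t]/(f)=\kappa(v)$, where $v$ is the $f$-adic valuation on $E(t)$.
Let $\rho\in N(F)$, and let $w$ be an extension of $v$ to $F(t)$; it is trivial
on $F$. Write $f=u\varpi^{w(f)}$ with $u\in\OO_w^\times$. Then $[f]$ acts on $N$
as $[u]+w(f)[\varpi]$, so that R3c, R3d and R3e give
$$\partial_w\big([f]\res_{F(t)/F}\rho\big)=w(f)\res_{\kappa(w)/F}\rho.$$
Hence
\begin{align*}
\res_{E'/E}\cores_{F/E}\rho
&=\partial_v\big([f]\res_{E(t)/E}\cores_{F/E}\rho\big)&&\text{by R3d}\\
&=\partial_v\cores_{F(t)/E(t)}\big([f]\res_{F(t)/F}\rho\big)
&&\text{by R1c and R2b}\\
&=\sum_{w|v}w(f)\cores_{\kappa(w)/E'}\res_{\kappa(w)/F}\rho&&\text{by R3b}.
\end{align*}
The valuations $w|v$ correspond to the irreducible factors of $f$ in $F[t]$, that
is, to the primes $\pp$ of $F[t]/(f)=F\otimes_EE'$. Under this correspondence,
$\kappa(w)=\kappa(\pp)$ and $w(f)=\ell_\pp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Adj}]
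Let $M$ be a Milnor-Witt cycle module. The element $\eeta$ is central, and it
commutes with restrictions, corestrictions and residues by R2a, R2b and R3e. So
all the data pass to $M/\eeta M$. The axioms pass as well: (FD) is clearly
inherited by quotients, and the others are identities between the data. By
\ref{Oriented} and Proposition \ref{StrongR1c}, $\Gamma^*M=M/\eeta M$ is a Rost
cycle module.

For a Rost cycle module $N$, any morphism $M\to\Gamma_*N$ kills $\eeta M$, and so
factors uniquely through $M/\eeta M$. Since $\Gamma_*$ is fully faithful, this
gives a natural bijection $\Hom(\Gamma^*M,N)\simeq\Hom(M,\Gamma_*N)$.
\end{proof}

\end{document}
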